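# The vanishing-viscosity rate for a Cahn–Hilliard tumor growth system from the energy bound alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the $\sqrt\alpha+\sqrt\beta$ error estimate of Colli, Gilardi, Rocca and Sprekels for a doubly viscous Cahn–Hilliard system modelling tumor growth. We estimate the chemical potential against bounded $H^1$ functions. As a result, the energy bound is the only a priori estimate needed, and both the $H^2$ estimate of the phase variable and the Aubin–Lions argument drop out. The same proof covers potentials of higher polynomial or exponential growth.

## 1. The problem and the result

Let $\Omega\subset\mathbb R^3$ be bounded, connected and smooth, and let $Q=\Omega\times(0,T)$. For $\alpha,\beta\in(0,1)$ consider

$$
\begin{aligned}
\partial_t(\varphi+\alpha\mu)-\Delta\mu&=p(\varphi)(\sigma-\mu),\\
\mu&=\beta\partial_t\varphi-\Delta\varphi+F'(\varphi),\\
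\partial_t\sigma-\Delta\sigma&=-p(\varphi)(\sigma-\mu),
\end{aligned}\tag{1}
$$

with homogeneous Neumann conditions and initial data $(\mu_0,\varphi_0,\sigma_0)$. The *limit problem* is (1) with $\alpha=\beta=0$ and data $(\varphi_0,\sigma_0)$.

Put $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $W=\{v\in H^2(\Omega):\partial_\nu v=0\}$. The norms of $H$, $L^q(\Omega)$ and $V^*$ are $\|\cdot\|$, $\|\cdot\|_q$ and $\|\cdot\|_*$. We write $(v,w)=\int_\Omega vw$ and abbreviate $L^q(0,T;X)$ and $H^1(0,T;X)$ to $L^qX$ and $H^1X$. Our space of test functions is

$$
Z=V\cap L^\infty(\Omega),\qquad \|z\|_Z=\|\nabla z\|+\|z\|_\infty .
$$

It is dense in $V$, so $H\subset V^*\subset Z^*$.

### Hypotheses

As in [2], we assume the following throughout.

- The function $p$ is nonnegative, bounded and Lipschitz.
- $F=\widehat B+\widehat\pi$, where $\widehat B:\mathbb R\to[0,\infty)$ is convex, $\widehat\pi\ge0$, and $\pi=\widehat\pi'$ is Lipschitz. We put $B=\partial\widehat B$.
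- The data satisfy $\sqrt\alpha\,\|\mu_0\|+\|\varphi_0\|_V+\|F(\varphi_0)\|_1+\|\sigma_0\|\le M$. Only $\mu_0$ may depend on $\alpha,\beta$.

The error estimate in [2] assumes at most sextic growth:

$$
F\in C^2(\mathbb R),\qquad |F''(r)|\le L(1+r^4).\tag{S}
$$

We work with the weaker conditions

$$
|s|\le L\bigl(1+r^6+F(r)\bigr)\quad\text{for all } s\in B(r)+\pi(r),\tag{F1}
$$

$$
F\in C^2(\mathbb R),\qquad -L\le F''(r)\le L\bigl(1+r^6+F(r)\bigr).\tag{F2}
$$

Condition (S) implies both, with a larger $L$; the lower bound on $F''$ comes from the decomposition of $F$. They also hold for $(1-r^2)^{2m}$ with any integer $m\ge1$, and for $\cosh r$.

### Solutions

As in [2], a *viscous solution* consists of

$$
\mu,\sigma\in H^1V^*\cap L^2V,\qquad \varphi\in H^1H\cap L^2W,\qquad \xi\in L^2H,\quad \xi\in B(\varphi)\ \text{a.e.}
$$

It takes the initial data and satisfies (1) in $V^*$, with $F'(\varphi)$ read as $\xi+\pi(\varphi)$. Here $\Delta:V\to V^*$ is the Neumann Laplacian.

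The theorems below concern a given family $(\mu_{\alpha,\beta},\varphi_{\alpha,\beta},\sigma_{\alpha,\beta},\xi_{\alpha,\beta})$ of viscous solutions. That such a family exists is a separate result ([1], [2, Theorem 2.2]). We use nothing about it beyond the definition.

Under (F1) and (F2), an *energy solution* of the limit problem is a triple with

$$
\mu\in L^2V,\quad \varphi\in H^1V^*\cap L^\infty V,\quad \sigma\in H^1V^*\cap L^2V,\quad F(\varphi)\in L^\infty L^1 .
$$

It takes the initial data, satisfies the two evolution equations in $V^*$, and satisfies, for a.e. $t$,

$$
(\mu,z)=(\nabla\varphi,\nabla z)+(F'(\varphi),z)\qquad\text{for all }z\in Z.\tag{2}
$$

Under (S), every limit solution in the sense of [2] is an energy solution.

**Theorem 1.** *Assume (F1) and (F2). The limit problem has exactly one energy solution $(\mu,\varphi,\sigma)$, and for all $\alpha,\beta\in(0,1)$,*

$$
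\|\varphi_{\alpha,\beta}-\varphi\|_{L^\infty V^*\cap L^2V}
+\|\mu_{\alpha,\beta}-\mu\|_{L^2Z^*}
+\|\sigma_{\alpha,\beta}-\sigma\|_{L^\infty V^*\cap L^2H}
\le C\bigl(\sqrt\alpha+\sqrt\beta\bigr).\tag{3}
$$

*Under (S), the same estimate holds with $L^2V^*$ in place of $L^2Z^*$. The constant depends only on $\Omega,T,p,F$ and $M$.*

### Previous results

The case (S) is the main theorem of Colli, Gilardi, Rocca and Sprekels [2, Theorem 2.7]. Earlier, Colli, Gilardi and Hilhorst [1] proved convergence for $\alpha=\beta$. Frigeri, Grasselli and Rocca [4] proved existence for the limit problem, and uniqueness under polynomial growth restrictions.

Later work treats one parameter at a time [3], unbounded domains with $\alpha$ fixed and $p$ constant [5], fractional operators [6], and variable mobility without reaction terms [7]. I know of no proof of the joint estimate simpler than the one in [2].

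That proof begins with five a priori estimates and a bound on the mean of $\mu$. It constructs the limit by compactness and maximal monotonicity. It then derives an error identity with nine terms on the right, seven of which are estimated separately.

### What is new

The difficult term is $p(\varphi)$ times the difference of two chemical potentials. In [2] this difference is measured in $V^*$. One then needs $p(\varphi)$ to be a multiplier on $V$, which is obtained from an $H^2$ estimate. One also needs $F'$ to map $V$ into $V^*$, which restricts its growth. Our proof differs in three ways.

1. **The difference is measured in $Z^*$.** The space $Z$ is an algebra, and the energy already bounds $p(\varphi)$ in $Z$. The difference of the nonlinearities is needed only in $L^1$, where the monotone term controls it. So no $H^2$ estimate of the solutions is used, and (S) enters only at the end, to improve the norm for $\mu$.
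2. **Both viscosities go into one residual.** The energy bound shows directly that its integral is $O(\alpha+\beta)$. This replaces the separate estimates of the viscous cross terms.
3. **One inequality compares any two solutions.** It constructs the limit, proves uniqueness and gives the rate. No uniform $V^*$ bounds on time derivatives, compact embeddings or maximal monotonicity are needed to pass to the limit.

To my knowledge, the extension of (3) beyond sextic growth is also new.

We keep the dual-norm test of [2, 4] and the variable $\varphi+\alpha\mu$ of [2]. Cauchy-sequence arguments appear in [3, 5] for $\beta\to0$ with $\alpha$ fixed. Estimating differences of $F'$ in $L^1$ is a familiar way to control the mean of $\mu$. Compare [8], which proves uniqueness for exponential potentials in a model whose source does not contain $\mu$.

Sections 2–4 prove Theorem 1. For completeness, Section 5 proves the accompanying weak convergence theorem [2, Theorem 2.6], which allows nonsmooth potentials. That section follows the standard argument and is not used for Theorem 1.

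## 2. Tools and the energy bound

Let $A=I-\Delta:V\to V^*$ be the Riesz isomorphism. Then $\|A^{-1}w\|_V=\|w\|_*$, and $\frac{d}{dt}\|w\|_*^2=2\langle\partial_tw,A^{-1}w\rangle$ for $w\in H^1V^*$.

Linear elliptic regularity gives $\|A^{-1}w\|_{H^2}\le C\|w\|$. Together with Agmon's inequality $\|z\|_\infty^2\le C\|z\|_V\|z\|_{H^2}$ (see [10, Chapter II]), this yields

$$
\|A^{-1}w\|_Z\le C\|w\|^{1/2}\|w\|_*^{1/2}\qquad(w\in H).\tag{4}
$$

We also use Poincaré's inequality, the embedding $V\subset L^6(\Omega)$, and the following chain rule [9, Lemme 3.3]. Let $J$ be proper, convex and lower semicontinuous on $H$. If $v\in H^1H$, $\zeta\in L^2H$ and $\zeta\in\partial J(v)$ a.e., then $J(v)$ is absolutely continuous on $[0,T]$, with derivative $(\zeta,\partial_tv)$.

**Lemma 2.** *Assume (F1). There is a constant $K$, depending only on $\Omega,T,L,M$, such that every viscous solution satisfies*

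$$
\operatorname*{ess\,sup}_{t}\Bigl(\alpha\|\mu\|^2+\|\varphi\|_V^2+\|F(\varphi)\|_1+\|\sigma\|^2\Bigr)
+\int_0^T\Bigl(\|\mu\|_V^2+\|\sigma\|_V^2+\beta\|\partial_t\varphi\|^2\Bigr)\le K.\tag{5}
$$

*Proof.* Test the three equations by $\mu$, $\partial_t\varphi$ and $\sigma$. The chain rule gives

$$
\frac{d}{dt}\Bigl(\frac\alpha2\|\mu\|^2+\frac12\|\nabla\varphi\|^2+\int_\Omega F(\varphi)+\frac12\|\sigma\|^2\Bigr)
+\|\nabla\mu\|^2+\|\nabla\sigma\|^2+\beta\|\partial_t\varphi\|^2
=-\int_\Omega p(\varphi)(\sigma-\mu)^2\le0 .
$$

By Poincaré's inequality, it remains to bound the means of $\varphi$ and $\mu$. The integral $\int_\Omega(\varphi+\alpha\mu+\sigma)$ is conserved, so $\varphi$ is bounded in $L^\infty V$. Integrating the second equation over $\Omega$ and using (F1) then gives $|\int_\Omega\mu|\le C\beta\|\partial_t\varphi\|+C$. ∎

By definition, every energy solution also satisfies (5), with $\alpha=\beta=0$ and some finite $K$.

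## 3. Comparing two solutions

**Proposition 3.** *Assume (F1) and (F2). For $i=1,2$, let $(\mu_i,\varphi_i,\sigma_i)$ be either a viscous solution with parameters $\alpha_i,\beta_i$, or an energy solution with $\alpha_i=\beta_i=0$. Suppose both satisfy (5). Put*

$$
\mu=\mu_1-\mu_2,\quad \varphi=\varphi_1-\varphi_2,\quad \sigma=\sigma_1-\sigma_2,\quad h=F'(\varphi_1)-F'(\varphi_2),
$$

*and $\varepsilon=\alpha_1+\beta_1+\alpha_2+\beta_2$. Then*

$$
\|\varphi\|_{L^\infty V^*\cap L^2V}+\|\sigma\|_{L^\infty V^*\cap L^2H}+\|\mu\|_{L^2Z^*}+\|h\|_{L^2L^1}\le C\sqrt\varepsilon .\tag{6}
$$

*Under (S), also $\|\mu\|_{L^2V^*}\le C\sqrt\varepsilon$. The constant depends only on $\Omega,T,p,L,K$.*

*Proof.* Set

$$
f=\alpha_1\mu_1-\alpha_2\mu_2,\qquad g=\beta_1\partial_t\varphi_1-\beta_2\partial_t\varphi_2,\qquad u=\varphi+f .
$$

The difference of the reaction terms is

$$
R=p(\varphi_1)(\sigma-\mu)+\bigl(p(\varphi_1)-p(\varphi_2)\bigr)(\sigma_2-\mu_2).
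$$

Subtracting the equations gives, for a.e. $t$,

$$
\partial_tu+A\mu=\mu+R,\qquad \partial_t\sigma+A\sigma=\sigma-R,\tag{7}
$$

$$
(\mu,z)=(g,z)+(\nabla\varphi,\nabla z)+(h,z)\qquad(z\in Z).\tag{8}
$$

Define the residual $\rho=\|f\|^2+\|g\|^2+|(\mu,f)|$. By (5),

$$
\max_{[0,T]}\|f\|^2+\int_0^T\rho\le C\varepsilon .\tag{9}
$$

For the last term of $\rho$ we used $\|\mu\|_{L^2H}\le C$ and $\|f\|_{L^2H}\le C\varepsilon$.

Write $h=(G-L-1)\varphi$, where

$$
G=L+1+\int_0^1F''(\varphi_2+\theta\varphi)\,d\theta .
$$

By (F2), $G\ge1$, and $F''$ is dominated by the nonnegative convex function $\Phi(r)=L\bigl(1+r^6+F(r)+Lr^2/2\bigr)$. Hence $G\le L+1+\Phi(\varphi_1)+\Phi(\varphi_2)$, and (5) gives $\|G\|_1\le C$.

Finally, put

$$
Y^2=\|u\|_*^2+\|\sigma\|_*^2,\qquad
D^2=\|\nabla\varphi\|^2+\int_\Omega G\varphi^2+\|\sigma\|^2+\rho .
$$

Each of $\|\varphi\|_V$, $\|\sigma\|$ and $\sqrt\rho$ is at most $D$, and $\|u\|\le2D$. Testing (7) by $A^{-1}u$ and $A^{-1}\sigma$ gives

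$$
\frac12\frac{d}{dt}Y^2+(\mu,u)+\|\sigma\|^2=(\mu+R,A^{-1}u)+(\sigma-R,A^{-1}\sigma).\tag{10}
$$

*The left side.* In (8), take $z=\max(-n,\min(\varphi,n))$ and let $n\to\infty$. These truncations converge to $\varphi$ in $V$, and monotone convergence applies to $G\varphi z$. Thus

$$
(\mu,\varphi)=(g,\varphi)+\|\nabla\varphi\|^2+\int_\Omega G\varphi^2-(L+1)\|\varphi\|^2 .
$$

In particular, $D\in L^2(0,T)$. Since $\|\varphi\|^2=(\varphi,u-f)\le D(Y+\sqrt\rho)$, we obtain

$$
\begin{aligned}
(\mu,u)+\|\sigma\|^2&=D^2-\rho+(\mu,f)+(g,\varphi)-(L+1)\|\varphi\|^2\\
&\ge D^2-CD\bigl(Y+\sqrt\rho\bigr).
\end{aligned}\tag{11}
$$

*The right side.* By Cauchy–Schwarz, $\|G\varphi\|_1^2\le\|G\|_1\int_\Omega G\varphi^2\le CD^2$. Together with (8), this gives

$$
\|h\|_1+\|\mu\|_{Z^*}+\|\sigma\|_{Z^*}\le CD.\tag{12}
$$

Since $p$ is bounded and Lipschitz, the product rule and (5) give

$$
\|p(\varphi_1)z\|_Z\le C\|z\|_Z+C\|\nabla\varphi_1\|\,\|z\|_\infty\le C\|z\|_Z .
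$$

Therefore, with $k=\|\sigma_2-\mu_2\|$,

$$
|(R,z)|\le C\|\sigma-\mu\|_{Z^*}\|z\|_Z+Ck\|\varphi\|_4\|z\|_4\le CD\bigl(\|z\|_Z+k\|z\|_V\bigr).\tag{13}
$$

Both test functions in (10) satisfy $\|z\|_V\le Y$ and, by (4), $\|z\|_Z\le C(DY)^{1/2}$.

*Conclusion.* Inserting (11)–(13) in (10), we get

$$
\frac12\frac{d}{dt}Y^2+D^2\le CD^{3/2}Y^{1/2}+C(1+k)DY+CD\sqrt\rho .
$$

By Young's inequality,

$$
\frac{d}{dt}Y^2+D^2\le C(1+k^2)Y^2+C\rho .
$$

Here $\int_0^Tk^2\le C$ by (5), and $Y(0)=\|f(0)\|_*$. So (9) and Gronwall's lemma give

$$
\max_{[0,T]}Y^2+\int_0^TD^2\le C\varepsilon .
$$

This proves (6), in view of (12) and $\|\varphi\|_*\le Y+\|f\|$.

Under (S), Hölder's inequality gives

$$
\|h\|_{6/5}\le C\|1+\varphi_1^4+\varphi_2^4\|_{3/2}\|\varphi\|_6\le CD .
$$

Then (8) and the density of $Z$ in $V$ give $\|\mu\|_*\le CD$. ∎

## 4. Proof of Theorem 1

Uniqueness is Proposition 3 with $\varepsilon=0$.

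For existence, take viscous solutions with $(\alpha_n,\beta_n)\to(0,0)$. By Lemma 2 and Proposition 3, the sequences $\varphi_n$, $\sigma_n$, $\mu_n$ and $F'(\varphi_n)$ are Cauchy in the norms of (6). Call the first three limits $\varphi,\sigma,\mu$.

By (5), $\mu_n$ and $\sigma_n$ also converge weakly in $L^2V$. Moreover, $\alpha_n\mu_n\to0$ in $C([0,T];H)$ and $\beta_n\partial_t\varphi_n\to0$ in $L^2H$.

Pass to a subsequence along which the strong convergences hold for a.e. $t$, and $\varphi_n\to\varphi$ a.e. in $Q$. The limit of $F'(\varphi_n)$ is then $F'(\varphi)$, and (2) follows. By lower semicontinuity and Fatou's lemma, the limit satisfies (5) with $\alpha=\beta=0$ and the same $K$.

Since $p(\varphi_n)\to p(\varphi)$ boundedly and a.e.,

$$
R_n:=p(\varphi_n)(\sigma_n-\mu_n)\rightharpoonup p(\varphi)(\sigma-\mu)\quad\text{in }L^2(Q).
$$

We may therefore pass to the weak limit in

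$$
\begin{aligned}
(\varphi_n+\alpha_n\mu_n)(t)&=\varphi_0+\alpha_n\mu_n(0)+\int_0^t(\Delta\mu_n+R_n),\\
\sigma_n(t)&=\sigma_0+\int_0^t(\Delta\sigma_n-R_n).
\end{aligned}\tag{14}
$$

This gives $\varphi,\sigma\in H^1V^*$, the two evolution equations and the initial conditions. So $(\mu,\varphi,\sigma)$ is an energy solution.

Applying Proposition 3 to this solution and an arbitrary viscous solution gives (3), and its $L^2V^*$ version under (S). ∎

**Remark (sharpness).** Neither exponent can be improved with a constant that depends on the data only through $M$. Take $p=F=0$, $\varphi_0=\sigma_0=0$ and $\mu_0=\alpha^{-1/2}$. The limit solution is zero, while

$$
\mu_{\alpha,\beta}=\alpha^{-1/2}e^{-t/(\alpha\beta)},\qquad
\varphi_{\alpha,\beta}=\alpha^{1/2}\bigl(1-e^{-t/(\alpha\beta)}\bigr),\qquad \sigma_{\alpha,\beta}=0 .
$$

Hence $\|\varphi_{\alpha,\beta}\|_{L^\infty V^*}\ge c\sqrt\alpha$ and $\|\mu_{\alpha,\beta}\|_{L^2Z^*}\ge c\sqrt\beta$, with $c=c(\Omega,T)>0$.

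## 5. Complement: weak convergence and nonsmooth potentials

Theorem 2.6 of [2] assumes $|B^\circ|\le C(1+\widehat B)$, where $B^\circ(r)$ is the element of $B(r)$ of least modulus. This implies (F1), because each $s\in B(r)$ lies between $B^\circ(r-\delta)$ and $B^\circ(r+\delta)$ for all $\delta>0$, and $\widehat B$ is continuous. So the following statement contains that theorem.

**Theorem 4.** *Assume (F1). Every sequence $(\alpha_n,\beta_n)\to(0,0)$ has a subsequence along which*

$$
\mu_n\rightharpoonup\mu\ \text{in }L^2V,\qquad
\varphi_n\overset{*}{\rightharpoonup}\varphi\ \text{in }L^\infty V\cap L^2W,\qquad
\xi_n\rightharpoonup\xi\ \text{in }L^2H,
$$

$$
\sigma_n\rightharpoonup\sigma\ \text{in }H^1V^*\cap L^2V,\qquad
\partial_t(\varphi_n+\alpha_n\mu_n)\rightharpoonup\partial_t\varphi\ \text{in }L^2V^* .
$$

*Every such limit solves the limit problem, with $\mu=-\Delta\varphi+\xi+\pi(\varphi)$ and $\xi\in B(\varphi)$ a.e. in $Q$. If (F2) also holds, the limit is the solution of Theorem 1, and the whole family converges.*

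*Proof.* The Neumann heat semigroup $e^{\tau\Delta}$ preserves positivity, constants and integrals. So convexity and Jensen's inequality give

$$
(\xi_n,\varphi_n-e^{\tau\Delta}\varphi_n)\ge\int_\Omega\widehat B(\varphi_n)-\int_\Omega\widehat B(e^{\tau\Delta}\varphi_n)\ge0 .
$$

Dividing by $\tau$ and letting $\tau\downarrow0$ yields $(\xi_n,-\Delta\varphi_n)\ge0$. Hence

$$
\|\Delta\varphi_n\|^2+\|\xi_n\|^2\le\|\mu_n-\beta_n\partial_t\varphi_n-\pi(\varphi_n)\|^2 .
$$

By (5) and elliptic regularity, $\varphi_n$ is bounded in $L^2W$ and $\xi_n$ in $L^2H$. By (1) and (5), $\varphi_n+\alpha_n\mu_n$ and $\sigma_n$ are bounded in $H^1V^*\cap L^2V$. Since $\alpha_n\mu_n\to0$ in $L^2V$, the required subsequence exists.

The embedding $H^1V^*\cap L^2V\subset L^2(Q)$ is compact, by the Aubin–Lions lemma [11, Corollary 4]. Thus $\varphi_n\to\varphi$ in $L^2(Q)$, and a.e. along a further subsequence. We pass to the limit in (14) as before, and weakly in $L^2(Q)$ in the second equation of (1).

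For rational $r$ and measurable $E\subset Q$ we have

$$
\int_E\bigl(\widehat B(\varphi_n)+\xi_n(r-\varphi_n)\bigr)\le|E|\,\widehat B(r).
$$

By Fatou's lemma and the convergences above, the same inequality holds for $(\varphi,\xi)$. Hence $\xi\in B(\varphi)$ a.e.

Under (F2), estimate (3) identifies $(\mu,\varphi,\sigma)$, and then $\xi=F'(\varphi)-\pi(\varphi)$ is determined too. So the whole family converges. ∎
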